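\documentclass[nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\mathfrak f}
\newcommand{\s}{\mathfrak s}
\newcommand{\D}{\mathcal D}
\newcommand{\Sp}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Superstring in curved doubled superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a worldsheet covariant action of Pasti--Sorokin--Tonin (PST) type for the type II superstring in curved doubled superspace. It is exact in the fermions and includes Ramond--Ramond backgrounds. It reduces to the action of Bandos in flat doubled superspace and to the Green--Schwarz action in ordinary curved superspace. We find necessary and sufficient conditions for its $\kappa$--symmetry. The section condition is not assumed. The Jacobi identity of a Lie superalgebra takes its place, and for the field content of the flat model we show that a PST symmetry forces this structure. We give $\kappa$--symmetric models in $D=10$ and $D=6$ whose fluxes come from no real solution of the section condition.
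\end{abstract}

\maketitle

\section{Introduction}

T-duality becomes manifest on the string worldsheet when the spacetime coordinates are doubled \cite{DT}, and the background is then described by double field theory (DFT) \cite{DFT}. DFT comes with a section condition, imposed by hand, which lets the fields depend on only half of the coordinates. Using the PST technique \cite{PST}, Bandos \cite{Bandos} found a covariant and $\kappa$--symmetric type II action in flat doubled superspace of dimension $(20|32)$. He proposed to extend it to curved superspace, to derive the background constraints from $\kappa$--symmetry, and to look in this way for an alternative to the section condition.

Parts of this problem have been solved. Park \cite{Park} gave a doubled $\kappa$--symmetric action for constant backgrounds. Sakamoto and Sakatani \cite{SS} included curved backgrounds and Ramond--Ramond (RR) fields to second order in the fermions. Hatsuda, Kamimura and Siegel \cite{HKS} obtained torsion constraints from the Hamiltonian constraint algebra in a larger superspace, which is then reduced by section and dimensional reduction conditions. Type II superspace DFT was developed by Cederwall \cite{Ced} and Butter \cite{Butter}, and its generalized dualities by Butter, Hassler, Pope and Zhang \cite{BHPZ}. These works use the section condition, and the Green--Schwarz (GS) action in double superspace is listed as an open problem in \cite{Butter}.

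In this letter we construct a covariant action for curved doubled superspace, to all orders in the fermions, and determine exactly when it is $\kappa$--symmetric. It covers all type II supergravity backgrounds, and also backgrounds that violate the section condition. We then show that, with the fields of \cite{Bandos}, it is the only action of its form that keeps the symmetry needed to obtain the chirality conditions.

The bosonic ingredients are known. The first order action on a double, its gauging and its reduction along a Lagrangian subalgebra are due to Klim\v c\'\i k and \v Severa \cite{KS}. Its relation to Courant algebroids is described in \cite{Sev}, and the bracket we use is that of gauged DFT \cite{GM}. Lorentz invariance on doubled groups was studied in \cite{DP}, and PST forms of such actions in \cite{DST}. Gauged dual coordinates were used in \cite{HullLP,Park}, and the fermionic constraints are those of Siegel's current algebra \cite{DFT,HKS}.

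We multiply odd basis vectors by anticommuting coefficients. All vectors are then even, and index-free formulas carry the same signs as in the bosonic case. The real symmetric matrices $\gamma_a$, $\tilde\gamma_a$ obey $\tilde v\hat v=\hat v\tilde v=v^2$, where $\hat v=v^a\gamma_a$ and $\tilde v=v^a\tilde\gamma_a$. We write the formulas for $D=10$; the proofs hold also for $D=3,4,6$, with spinors of $2(D-2)$ components. The string is closed, the analysis is classical, and total derivatives are dropped.

\section{Action for superstring in curved doubled superspace}

Our doubled superspace is locally $M\times G$. Here $M$ is a superspace with coordinates $z$ and tangent space $T$, and $G$ is a Lie supergroup whose algebra $\g$ has a nondegenerate invariant metric. The directions of $G$ are doubled and those of $M$ are not. A generalized vector is $U=(X,u,\xi)\in T\oplus\g\oplus T^*$, with $\la U,U\ra=2\xi\cdot X+\la u,u\ra$ and $\rho U=X$. For $z$--dependent vectors the bracket is
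\begin{equation}
[U,U']=\p_{\rho U}U'-\p_{\rho U'}U+\la\p U,U'\ra+[u,u'] ,
\label{bracket}
\end{equation}
where the third term is the covector $X\mapsto\la\p_XU,U'\ra$. The Jacobi identity of $\g$ implies the Leibniz identity for (\ref{bracket}) \cite{GM}. The case $\g=0$ is DFT with the section condition solved. We do not require $\g$ to have a Lagrangian (isotropic and half-dimensional) subalgebra.

Flat indices label the space
\begin{equation}
\D\oplus V_L\oplus V_R\oplus\D^*\ \ni\ t=\Theta+L+R+\Pi ,\qquad \la t,t\ra=L^2-R^2+2\la\Theta,\Pi\ra .
\label{flat}
\end{equation}
The spaces $V_L$, $V_R$ are two copies of Minkowski space, and $V=V_L\oplus V_R$. The isotropic space $\D=\f\oplus\Sp_L\oplus\Sp_R$ consists of two odd 16--component spinor spaces and an even space $\f$ of dimension $r\geq0$. The latter is needed only for coset models. Note that $\D^\perp=\D\oplus V$.

A background is a generalized supervielbein, that is, an isometry $\Psi(z)$ from (\ref{flat}) onto $T\oplus\g\oplus T^*$. For $r=0$ it is an element of $OSp(10,10|64)$. We write $\rho t$ for $\rho\Psi t$, and $\rho^*\xi=\Psi^{-1}\xi$ for $\xi\in T^*$. For constant $t_i$ the flux is
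\begin{equation}
F(t_1,t_2)=\Psi^{-1}[\Psi t_1,\Psi t_2]=\Omega_{t_1}t_2-\Omega_{t_2}t_1+\rho^*\la\Omega t_1,t_2\ra+f(t_1,t_2).
\label{flux}
\end{equation}
Here $\Omega=\Psi^{-1}\p\Psi$, $\Omega_t=\Psi^{-1}\p_{\rho t}\Psi$, and $f$ is the bracket of $\g$ in flat indices. The tensor $F(t_1,t_2,t_3)=\la F(t_1,t_2),t_3\ra$ is totally antisymmetric. With $\p_i=\p_{\rho t_i}$, $F_{ij}=F(t_i,t_j)$ and $F_{ijk}=F(t_i,t_j,t_k)$, the Leibniz identity reads
\begin{equation}
\p_1F_{234}-\p_2F_{134}+\p_3F_{124}-\p_4F_{123}=\la F_{12},F_{34}\ra+\la F_{23},F_{14}\ra+\la F_{31},F_{24}\ra .
\label{BI}
\end{equation}

The worldsheet fields are $z$, $g\in G$, a $T^*$--valued one-form $p$, a multiplier $\lambda\in\D$, a zweibein $e^\pm$ and the PST scalar $a$. One may regard $p$ as the gauged differential of the coordinates dual to $z$. We expand one-forms as $X=e^+X_++e^-X_-$, with $*e^\pm=\pm e^\pm$, and take $da=e^+a_++e^-a_-$ to be timelike. The basic current is
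\begin{equation}
J=\Psi^{-1}\J=\Theta+L+R+\Pi,\qquad \J=(dz,j,p),\qquad j=g^{-1}dg .
\end{equation}
By $dj+\half[j\wedge j]=0$ and (\ref{flux}), it obeys the identity
\begin{equation}
dJ+\half F(J\wedge J)=\rho^*\cP,\qquad \cP=dp+\half\la\Omega J\wedge J\ra .
\label{MC}
\end{equation}

Our action is
\begin{equation}
S=\int\Big(\frac{\la L_-,da\wedge L\ra}{2a_-}+\frac{\la R_+,da\wedge R\ra}{2a_+}+\la\lambda,da\wedge\Pi\ra+\half\la\Pi\wedge\Theta\ra+\half\, dz\wedge p+B_G\Big),
\label{S}
\end{equation}
where the Wess--Zumino form is defined by $dB_G(X,Y,Z)=\half\la j(X),[j(Y),j(Z)]\ra$. We denote the first two terms by $\mathcal L^{PST}$.

The field content of \cite{Bandos} corresponds to $M=\mathbb R^{0|32}$, with $z=\theta$, and a 20--dimensional Lie group $G$. Take a $\g$--valued one-form $\A$ and a two-form $b$ on $M$, and an isometry $O(\theta):\g\to V$. Define $\Psi$ by
\begin{equation}
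\Theta=d\theta,\qquad L+R=O\,(j+\A),\qquad \Pi=p-\la j+\half\A,\A(\cdot)\ra+b(d\theta,\cdot).
\end{equation}
Then $p$ and $\lambda$ occur only in the third term of (\ref{S}) and can be eliminated, leaving
\begin{equation}
S_{\rm min}=\int\big(\mathcal L^{PST}+B_G-\half\la j\wedge\A\ra+b\big).
\label{Smin}
\end{equation}
For $G=\mathbb R^{10,10}$, $O=1$, $b=0$ and $\A=(-id\theta^1\gamma^a\theta^1,\,-id\theta^2\gamma^a\theta^2)$, the functional $-2S_{\rm min}$ is the action of \cite{Bandos}.

Since (\ref{S}) is covariant, we may evaluate it in coordinates $(\tau,\sigma)$ with $\tau=a$. Define $\mu$ and $\nu$ by $X_-/a_-=X_\tau-\mu X_\sigma$ and $X_+/a_+=X_\tau+\nu X_\sigma$, and put $\Lambda=\Theta_\tau-\lambda$. Using $\la J_\tau,J_\sigma\ra=\la\J_\tau,\J_\sigma\ra$ one finds
\begin{equation}
S=S_0-\int d\tau d\sigma\big(\half\mu L_\sigma^2+\half\nu R_\sigma^2+\la\Lambda,\Pi_\sigma\ra\big),\qquad
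S_0=\int d\tau d\sigma\big(p_\sigma\cdot\p_\tau z+\half\la j_\tau,j_\sigma\ra+(B_G)_{\tau\sigma}\big).
\label{Sad}
\end{equation}
The measure $d\tau d\sigma$ is omitted below.

Up to a redefinition of $\Lambda$, the action depends on $\Psi$ only through the subspace $W=\Psi(\D\oplus V_L)$. Indeed, $W$ determines $W^\perp=\Psi(\D\oplus V_R)$ and $W\cap W^\perp=\Psi\D$. A change of frame that preserves $W$ therefore maps $\Pi_\sigma$ linearly to itself, and changes $L_\sigma^2$ and $R_\sigma^2$ by terms proportional to $\Pi_\sigma$.

\section{Supersymmetry and gauge symmetries of the action}

All the symmetries follow from one variational formula. Let $u=g^{-1}\delta g$. The variation of $\half\la j_\tau,j_\sigma\ra$ is $-\la u,\p_\tau j_\sigma\ra-\half\la u,[j_\tau,j_\sigma]\ra$, and that of $B_G$ cancels the second term. Hence
\begin{equation}
\delta S_0=\int\big(\delta p_\sigma\cdot\p_\tau z-\p_\tau p_\sigma\cdot\delta z-\la u,\p_\tau j_\sigma\ra\big).
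\label{dS0}
\end{equation}
We parametrize the variations by a flat vector $\e$ and a $T^*$--valued one-form $w$,
\begin{equation}
\Psi\e=(\delta z,u,\xi),\qquad \delta p=d\xi+\la\Omega J,\e\ra+w .
\label{var}
\end{equation}
Eqs.\ (\ref{flux}) and (\ref{dS0}) then give
\begin{equation}
\delta J=d\e+F(J,\e)+\rho^*w,\qquad \delta S_0=\int\big(-\la\e,\p_\tau J_\sigma\ra+w_\sigma\cdot\p_\tau z\big).
\label{dJ}
\end{equation}
Introduce
\begin{equation}
K=\mu L_\sigma-\nu R_\sigma+\Lambda,\qquad C=J_\tau-K=\frac{L_-}{a_-}+\frac{R_+}{a_+}+\lambda+\Pi_\tau .
\end{equation}
At fixed $\mu,\nu,\Lambda$, the second term of (\ref{Sad}) varies by $-\int\la\delta J_\sigma,K\ra$. The general variation at fixed $a$ is thus
\begin{align}
\delta S&=\int\big(-\la\e,\p_\tau J_\sigma-\p_\sigma K+F(K,J_\sigma)\ra+w_\sigma\cdot\rho C-\Delta\big)\label{M1}\\
&=\int\big(-\la\e,\p_\sigma C+F(J_\sigma,C)\ra-\cP_{\tau\sigma}\cdot\rho\e+w_\sigma\cdot\rho C-\Delta\big),\label{M2}
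\end{align}
where $\Delta=\la\delta\Lambda,\Pi_\sigma\ra+\half\delta\mu\,L_\sigma^2+\half\delta\nu\,R_\sigma^2$. The second form follows from the first by (\ref{MC}).

\subsection{Supersymmetry}

Given a generalized vector field $U(z)=(X,u,\xi)$, set $\delta z=X$, $\delta g=gu$ and $\delta p=d\xi-\la\p U,\J\ra$, with $\Lambda$ inert. By (\ref{dS0}), $\delta S_0=-\int\p_\tau\la U,\J_\sigma\ra=0$. By (\ref{bracket}), $\delta\la\Psi t,\J\ra=\la[U,\Psi t],\J\ra$.

This transformation therefore turns the action for $\Psi$ into the action for $\Psi+[U,\Psi]$, so that (\ref{S}) is covariant under generalized superdiffeomorphisms. If $[U,\cdot]$ preserves $W$, it gives a rigid symmetry. The odd solutions $U$ of this condition are target space supersymmetries.

\subsection{$\kappa$--symmetry}

We take $\delta a=0$, $w=0$ and
\begin{equation}
\e=\e_\f+\e_L+\e_R\in\D,\qquad \e_L=\tilde L_\sigma\kappa,\qquad \e_R=\tilde R_\sigma\bar\kappa ,
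\label{kappa}
\end{equation}
with arbitrary local parameters $\e_\f$, $\kappa$, $\bar\kappa$. Since $L_\sigma\propto L_+-(a_+/a_-)L_-$, this is the curved form of the transformation in \cite{Bandos}. As in the analysis of the ordinary GS string \cite{ST,WT}, the form (\ref{kappa}) is part of the definition of $\kappa$--symmetry. The variations of $\lambda$ and $e^\pm$ may be any local expressions linear in the parameters. Our main result is the following.

\emph{The action (\ref{S}) is invariant under (\ref{kappa}), for some variations of $\lambda$ and $e^\pm$, if and only if}
\begin{align}
F(\e,\e',\e'')&=0,\label{K1}\\
F(\e,\e',L+R)&=x\,\e_L\hat L\,\e'_L+\bar x\,\e_R\hat R\,\e'_R,\label{K2}\\
F(\e,L,R)&=\e_L\hat L\,\chi(R)+\e_R\hat R\,\bar\chi(L)\label{K3}
\end{align}
\emph{for all $\e,\e',\e''\in\D$, $L\in V_L$ and $R\in V_R$. Here $x,\bar x$ are scalar superfields, and $\chi,\bar\chi$ are superfields with values in the linear maps from vectors to spinors. If $x$ and $\bar x$ are invertible, (\ref{K3}) follows from (\ref{K1}) and (\ref{K2}).}

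In the invertible case a rescaling of the spinor frames makes $x$ and $\bar x$ constant. For $r=0$, Eqs.\ (\ref{K1}) and (\ref{K2}) are then the constraints of dimension $-1/2$ and $0$ postulated in superspace DFT, Eq.\ (2.33) of \cite{Butter}. Here they are derived without the section condition.

To prove the statement, note that for $\e\in\D$ one has $\la\e,\p_\tau J_\sigma\ra=\la\e,\p_\tau\Pi_\sigma\ra$ and $\la\e,\p_\sigma K\ra=0$. Eq.\ (\ref{M1}) becomes
\begin{equation}
\delta S=\int\big(\la\p_\tau\e+F(K,\e),\Pi_\sigma\ra-\Gamma-\Delta\big),
\label{dSk}
\end{equation}
where, with the subscript $\sigma$ on $\Theta,L,R$ suppressed,
\begin{equation}
\Gamma=F(\e,\Lambda,\Theta)+F(\e,\Lambda-\mu\Theta,L)+F(\e,\Lambda+\nu\Theta,R)+(\mu+\nu)F(\e,L,R).
\end{equation}

Suppose first that (\ref{K1})--(\ref{K3}) hold. Since $\e_L\hat L=L^2\kappa$ and $\e_R\hat R=R^2\bar\kappa$, the variation (\ref{dSk}) vanishes for
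\begin{align}
\delta\Lambda&=\p_\tau\e+F(K,\e)\big|_\D ,\nonumber\\
\delta\mu&=-2\kappa\big[x(\Lambda-\mu\Theta)_L+(\mu+\nu)\chi(R)\big],\label{dmu}\\
\delta\nu&=-2\bar\kappa\big[\bar x(\Lambda+\nu\Theta)_R+(\mu+\nu)\bar\chi(L)\big].\nonumber
\end{align}
These are variations of $\lambda$ and of the two null directions of the zweibein. This proves sufficiency.

For necessity we use an elementary fact:
\begin{equation}
v^aY_{\alpha a}\,\tilde v^{\alpha\beta}=0\ \text{ for all null }v\quad\Longrightarrow\quad Y_{\alpha a}=(\gamma_a)_{\alpha\beta}\chi^\beta .
\label{lem}
\end{equation}
Indeed, a quadratic form that vanishes on the light cone is a multiple of $v^2$. The left hand side therefore equals $v^2\chi^\beta$ for every $v$, and multiplying by $\hat v$ gives the result.

Choose a point of $M$ and a constant $t=\Theta+L+R$ with $L$ and $R$ null. The equation $J_\sigma=t$ is an ordinary differential equation for $z$ and $g$, and it determines $p_\sigma$. It has a local $\tau$--independent solution through the chosen point, on which $\Lambda,\mu,\nu$ can be given arbitrary values. There $\Pi_\sigma$, $L_\sigma^2$ and $R_\sigma^2$ vanish identically, so $\delta S=-\int\Gamma$ whatever the variations of the multipliers. Invariance thus requires $\Gamma=0$.

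Setting first $\Lambda=\Theta=0$, then only $\Lambda=0$, and using the freedom in $\mu,\nu$, we obtain
\begin{equation}
F(\e,L,R)=F(\e,\Theta,L)=F(\e,\Theta,R)=F(\e,\Lambda,\Theta)=0 .
\end{equation}
Null vectors span $V$. Taking $\e=\e_\f$ therefore shows that the fluxes in (\ref{K1})--(\ref{K3}) vanish when an argument lies in $\f$. The spinors $\tilde L\kappa$ span $\Sp_L$ as $L$ varies, and $R$ is independent of $L$. Hence $F(\Sp_L,\D,\D)=F(\Sp_L,\D,V_R)=0$, and likewise with left and right exchanged. This gives (\ref{K1}) and the vanishing of all mixed components in (\ref{K2}).

Applying (\ref{lem}) to $F(\tilde L\kappa,\Theta,L)=0$ gives $F(\e,\Theta,L)=\e\hat LN\Theta$ on $\Sp_L$, for some matrix $N$. As $F$ is antisymmetric and the spinor components anticommute, every $\gamma_aN$ is symmetric. In a basis with $\gamma_0=\pm1$, this says that $N$ is symmetric and commutes with the spatial $\gamma_i$. These act irreducibly, so $N=x\cdot1$. Finally, (\ref{lem}) applied to $F(\tilde L\kappa,L,R)=0$ gives the left part of (\ref{K3}). The right sector is treated in the same way.

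It remains to derive (\ref{K3}) from (\ref{K1}) and (\ref{K2}). In (\ref{BI}) take $t_i=\e_i\in\f\oplus\Sp_L$ for $i=1,2,3$, and $t_4=R$. The left hand side vanishes. All the vectors $F_{ij}$ lie in $\D^\perp$, so only their $V$ components contribute on the right. With $e_a$ a basis of $V_L$, we get
\begin{equation}
x\sum_{\rm cyclic}(\e_{1L}\gamma^a\e_{2L})\,F(\e_3,e_a,R)=0 .
\end{equation}
For invertible $x$, the choice $\e_3\in\f$ gives $F(\f,V_L,V_R)=0$. The choice $\e_i\in\Sp_L$ gives $\gamma^a_{(\alpha\beta}Y_{\gamma)a}=0$, where $F(\e,e_a,R)=\e^\alpha Y_{\alpha a}$.

Contract the last equation three times with the commuting spinor $\psi=\tilde v\zeta$, with $v$ null. Since $\psi\gamma^a\psi=2v^a(\zeta\tilde v\zeta)$, we find $(\zeta\tilde v\zeta)\,\psi^\alpha Y_{\alpha a}v^a=0$. The first factor is a nonzero polynomial in $\zeta$, so the hypothesis of (\ref{lem}) holds. Together with the same argument on the right, this gives (\ref{K3}) and completes the proof.

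\subsection{PST gauge symmetries}

These hold for every background $\Psi$. The PST$_1$ symmetry is
\begin{equation}
g\to h(a)\,g,\qquad p\to p+\xi\,da,\qquad \Lambda\to\Lambda ,
\label{PST1}
\end{equation}
with arbitrary $h(a)\in G$ and arbitrary local $\xi\in T^*$. It leaves $J_\sigma$ unchanged. It also leaves $S_0$ unchanged, because for $u=g^{-1}u_0(\tau)g$ one has $\la u,\p_\tau j_\sigma\ra=\p_\sigma\la u_0,\p_\tau g\,g^{-1}\ra$ in (\ref{dS0}). For timelike $da$, a symmetry depending on an arbitrary function of $a$ is a gauge symmetry \cite{Bandos14}.

The PST$_2$ symmetry shifts $a$ by an arbitrary function $\varphi$ and leaves the zweibein inert. In the notation (\ref{var}) it is
\begin{equation}
\delta a=\varphi,\qquad \e=\varphi\,C,\qquad w=\varphi\,i_{\p_\tau}\cP,\qquad \delta\lambda=\delta\Theta_\tau-\lambda\,\p_\tau\varphi .
\label{PST2}
\end{equation}
These formulas are covariant if $\sigma$ is chosen constant along the gradient of $a$. Varying only $a$ in (\ref{S}) gives
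\begin{equation}
\delta_aS=\int\big(-\half\p_\sigma\varphi\,\la C,C\ra+\p_\tau\varphi\,\la\lambda,\Pi_\sigma\ra\big).
\end{equation}
The other variations are inserted in (\ref{M2}), with $\delta\Lambda=\lambda\,\p_\tau\varphi$. The two terms with $\cP$ cancel, $F(J_\sigma,C,C)=0$, and $-\varphi\la C,\p_\sigma C\ra$ integrates to $\half\p_\sigma\varphi\la C,C\ra$. The result is $-\delta_aS$. Thus $a$ is pure gauge and its equation of motion follows from the others.

\section{Equations of motion}

Varying $w$ in (\ref{M2}) gives $\rho C=0$, so that $\Psi C=(0,c,\xi)$. Varying $g$ then gives $\p_\sigma c+[j_\sigma,c]=0$, which means that $gcg^{-1}$ depends only on $a$. The PST$_1$ symmetry removes both $c$ and $\xi$. In the resulting gauge $C=0$, the variation of $z$ gives $\cP=0$. Adding the equations for the multipliers, we obtain
\begin{equation}
L=*L,\qquad R=-*R,\qquad \Pi=\lambda=0,\qquad L_+^2=R_-^2=0,\qquad dJ+\half F(J\wedge J)=0 .
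\label{eom}
\end{equation}
The PST scalar has disappeared. The first two equations are the chirality conditions, and the last contains the fermionic equations.

We now show that every ordinary type II background is included. Take $\g=0$, $r=0$, and $M$ of dimension $(10|32)$, with supervielbein $(E^a,E^{\hat\alpha})$ and two-form $b$. Let $(P_a,P_{\hat\alpha})$ be the flat components of $P=p+b(dz,\cdot)$, and define $\Psi$ by
\begin{equation}
\Theta^{\hat\alpha}=E^{\hat\alpha},\qquad \Pi_{\hat\alpha}=P_{\hat\alpha},\qquad L^a=\frac{E^a+P^a}{\sqrt2},\qquad R^a=\frac{E^a-P^a}{\sqrt2}.
\label{GSframe}
\end{equation}
Every $W$ transverse to $T^*$ arises in this way, since it is the graph of a bilinear form whose symmetric part has kernel $\rho\D$.

In (\ref{Sad}), the fields $P_{\hat\alpha}$ and $\Lambda$ drop out, and $P_\sigma^a=\big(2E_\tau^a-(\mu-\nu)E_\sigma^a\big)/(\mu+\nu)$. Substituting this gives
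\begin{equation}
S=\int\Big(\frac{(E_\tau+\nu E_\sigma)\cdot(E_\tau-\mu E_\sigma)}{\mu+\nu}+b_{\tau\sigma}\Big)=\int\big(E_+\cdot E_-\;e^-\wedge e^++b\big).
\end{equation}
This is the complete GS action. With $T^a=dE^a$ and $H=db$, the bracket (\ref{bracket}) gives
\begin{equation}
F(\e,\e',\e'')=-H(\e,\e',\e''),\qquad
F(\e,\e',L+R)=-\tfrac1{\sqrt2}\big[(L-R)_aT^a(\e,\e')+H(\e,\e',L+R)\big].
\end{equation}
For equal $x$ and $-\bar x$, Eqs.\ (\ref{K1}) and (\ref{K2}) therefore read
\begin{equation}
H_{\hat\alpha\hat\beta\hat\gamma}=0,\qquad T^a_{\alpha i\,\beta k}\propto\delta_{ik}\gamma^a_{\alpha\beta},\qquad H_{a\,\alpha i\,\beta k}\propto\sigma^3_{ik}(\gamma_a)_{\alpha\beta},
\end{equation}
with equal coefficients. These are the standard constraints. They hold in every type II supergravity background, RR fields included, and they imply the generalized supergravity equations \cite{WT}.

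T-duality is the freedom to undouble $G$ in different ways. \emph{For each Lagrangian subalgebra $\mathfrak l\subset\g$, the action (\ref{S}) is locally equivalent, up to zero modes, to an action of the same form with $\g=0$ and the same fluxes.}

To see this we follow \cite{KS}. Write $g=\ell\,s(y)$, with $\ell$ in the subgroup generated by $\mathfrak l$, and put $l=\ell^{-1}d\ell$ and $m=ds\,s^{-1}$. The Polyakov--Wiegmann identity \cite{PW} and the isotropy of $\mathfrak l$ turn the group part of $S_0$ into
\begin{equation}
\int\big(\la l_\sigma,m_\tau\ra+\half\la m_\tau,m_\sigma\ra+(s^*B_G)_{\tau\sigma}\big)=\int q_\sigma\cdot\p_\tau y,\qquad
q=\la l+\half m,m(\cdot)\ra+s^*B_G(\cdot,dy).
\end{equation}
The field $\ell$ enters (\ref{Sad}) only through $l_\sigma$, which can be traded for $q_\sigma$. Since $2q\cdot dy=\la j,j\ra$, the map $(dy,q)\mapsto j$ is a $y$--dependent isometry. We thus obtain (\ref{Sad}) with undoubled coordinates $(z,y)$ and $\g=0$.

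The new $S_0$ is canonical. It therefore has a unique variation, free of $\tau$--derivatives, with $\delta S_0=-\int\la\e,\p_\tau J_\sigma\ra$. The transformations (\ref{var}) with $w=0$ of the two models must then agree, and by (\ref{dJ}) so do their fluxes.

In particular, a background with $d$ commuting isometries has a doubled form with $\g=\mathbb R^{d,d}$. There a constant $O(d,d)$ rotation of $g$ and $\Psi$ leaves $J$ and $S$ unchanged.

\section{The section condition}

\subsection{What replaces it}

We have assumed that the doubled directions form a group with an invariant metric. For the field content of \cite{Bandos} this can be derived. Let $\Sigma$ be any superspace of dimension $(20|32)$, with coordinates $Z$, twenty independent even one-forms $L^a,R^a$ and a two-form $B$. Consider $S=\int(\mathcal L^{PST}+B)$. Assume that a vector field $n$ with $L(n)=R(n)=0$ and $i_nH=0$, where $H=dB$, must vanish. This is true in flat doubled superspace.

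\emph{Suppose that $S$ has the PST$_1$ symmetry $\delta Z=\varphi(a)\,k_I$, for arbitrary $\varphi$ and for twenty even vector fields $k_I$ such that the matrix $(L^a(k_I),R^a(k_I))$ is invertible. Then the $k_I$ span a Lie algebra with an invariant metric, locally $\Sigma=G\times\mathbb R^{0|32}$, and $S$ is of the form (\ref{Smin}).}

Let $Q_L=\la L,L\ra$, $Q_R=\la R,R\ra$ and $Q=Q_L+Q_R$. In the coordinates of (\ref{Sad}) the Lagrangian is
\begin{equation}
\half Q_{\tau\sigma}-\half\mu(Q_L)_{\sigma\sigma}+\half\nu(Q_R)_{\sigma\sigma}+B_{\tau\sigma}.
\end{equation}
As $\mu$ and $\nu$ are arbitrary, invariance requires $k=k_I$ to preserve $Q_L$ and $Q_R$. The remaining variation is $\int\varphi\,(i_kH-\half d\alpha_k)$, with $\alpha_k=Q(k,\cdot)$. Hence
\begin{equation}
\mathcal L_kQ_L=\mathcal L_kQ_R=0,\qquad i_kH=\half d\alpha_k .
\label{Kill}
\end{equation}

The solutions of (\ref{Kill}) have $\mathcal L_kH=0$ and so are closed under commutators. For two solutions,
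\begin{equation}
\alpha_{[k,k']}=\mathcal L_k\alpha_{k'}=2i_ki_{k'}H+d\,Q(k,k').
\end{equation}
Symmetrizing shows that $Q(k,k')$ is constant. We can therefore write $[k_I,k_J]=f_{IJ}{}^Kk_K+n_{IJ}$, with constant $f_{IJ}{}^K$ and with $n_{IJ}$ orthogonal to all $k_K$. Then $L(n_{IJ})=R(n_{IJ})=0$. Since $n_{IJ}$ solves (\ref{Kill}), also $i_{n_{IJ}}H=0$, and so $n_{IJ}=0$. The metric $Q(k_I,k_J)$ is nondegenerate, and it is invariant because $\mathcal L_kQ=0$.

The $k_I$ thus generate left translations on $\Sigma=G\times\mathbb R^{0|32}$. The kernel of $Q$ is invariant and complementary to the orbits, so it is the kernel of $j+\A$ for some $\A(\theta)$. The splitting $Q=Q_L+Q_R$ is invariant as well. Hence $L+R=O(\theta)(j+\A)$, up to Lorentz rotations that do not affect $S$. Finally, (\ref{Smin}) has the symmetry (\ref{PST1}), so its three-form also obeys (\ref{Kill}). The difference of the two three-forms is closed and is annihilated by every $i_{k_I}$. It is therefore $db$ for some $b(\theta)$, which proves the statement.

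With these fields, then, the worldsheet requires the Jacobi identity of $\g$, and it allows free functions of $\theta$ only. This is why general supergravity backgrounds need the undoubled bosonic coordinates and the one-form $p$ of (\ref{S}).

\subsection{Backgrounds that violate it}

Let $M$ be a point, so that the fluxes are the structure constants of $\g$. A solution of the section condition with these fluxes is a frame $\Psi'$ of $T\oplus T^*$, on some superspace, whose brackets close on $\g$. Then $\rho\Psi'$ represents $\g$ by vector fields. Those vanishing at a given point form the subalgebra $\Psi'^{-1}T^*$, which is Lagrangian. So if $\g$ has no Lagrangian subalgebra, no such solution exists. Bosonic gaugings that violate the section condition are known \cite{DFMR}. We now show that $\kappa$--symmetry permits this too.

We need one observation. Let $\mathfrak l$ be a Lagrangian subalgebra of the even part of $\g$, and let $\mathfrak c$ be a semisimple ideal of the even part on which the metric is definite. The orthogonal complement in $\mathfrak c$ of the projection of $\mathfrak l$ is $\mathfrak l\cap\mathfrak c=0$. Thus $\mathfrak l$ projects onto $\mathfrak c$. By Levi's theorem, \emph{$\mathfrak c$ lifts to an isotropic subalgebra of $\g$.}

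\emph{A model in $D=10$.} Let $\s=\mathfrak{psu}(2,2|4)=\s_0\oplus\s_1\oplus\s_2\oplus\s_3$, with its $\mathbb Z_4$ grading and $\s_0=\mathfrak{so}(1,4)\oplus\mathfrak{so}(5)$. The supertrace is a Minkowski metric on $\s_2$, and the bracket $[\s_1,\s_1]\to\s_2$ is given by the matrices $\gamma^a$ \cite{MT}. Take
\begin{equation}
\g=(\s\oplus\s_0)\oplus(\s\oplus\s_0),\qquad \text{metric}=k\,({\rm str}\oplus-{\rm str})\ \oplus\ (-k')\,({\rm str}\oplus-{\rm str}),\qquad k,k'>0 .
\end{equation}
Let $\f$ be the sum of the diagonal copies of $\s_0$ in the two halves. Let $(\Sp_L,V_L)$ be $(\s_1,\s_2)$ in the first half, and $(\Sp_R,V_R)$ the same in the second. The space $\D$ is isotropic and orthogonal to $V$, and $\D^*$ is any isotropic complement to it in $V^\perp$.

The two halves commute, $\f$ preserves $\D$, and $[\s_1,\s_1]\subset\s_2$. Hence (\ref{K1})--(\ref{K3}) hold with $x,\bar x\neq0$ and $\chi=\bar\chi=0$. The model is $\kappa$--symmetric for all $k$ and $k'$.

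Now take for $\mathfrak c$ the $\mathfrak{so}(6)$ of the first half. It has no nonzero homomorphism to $\mathfrak{so}(2,4)$, $\mathfrak{so}(1,4)$ or $\mathfrak{so}(5)$. A lift can therefore have only one further component, an automorphism onto the second $\mathfrak{so}(6)$, and it is isotropic only if $k=k'$. \emph{For $k\neq k'$ no real solution of the section condition has these fluxes.}

\emph{A model in $D=6$ with coupled sectors.} Let $\s=\mathfrak{psu}(1,1|2)$. Its even part $\s_{\rm ev}=\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak{su}(2)$ is six-dimensional Minkowski space, and the bracket on its odd part $\s_{\rm od}$ is given by the six-dimensional $\gamma^a$ \cite{BVW}. Choose $y_1>y_2>y_3>y_4>0$ and take $\g=\s\otimes\mathbb R^4$, with metric $\sum_ik_i\,{\rm str}_i$ and
\begin{equation}
k_i=\frac{y_i}{\prod_{l\neq i}(y_i-y_l)} .
\end{equation}
Levels are chosen as residues in the same way in affine Gaudin models \cite{DLMV}. The residue theorem gives
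\begin{equation}
\sum_ik_iy_i^{\,n}=0\quad(n=0,\pm1),\qquad \sum_ik_iy_i^2=1,\qquad \sum_ik_iy_i^{-2}=-\frac1{y_1y_2y_3y_4}.
\label{sums}
\end{equation}
With $y^n=(y_1^n,\dots,y_4^n)$, set
\begin{equation}
\f=\s_{\rm ev}\otimes1,\quad \Sp_L=\s_{\rm od}\otimes y^{1/2},\quad \Sp_R=\s_{\rm od}\otimes y^{-1/2},\quad V_L=\s_{\rm ev}\otimes y,\quad V_R=\s_{\rm ev}\otimes y^{-1}.
\end{equation}

A scalar product or flux among these spaces vanishes unless it has an even number of odd arguments. It is then proportional to $\sum_i k_iy_i^n$, where the integer $n$ is the total power of $y$. By (\ref{sums}), the only nonzero scalar products are those on $V_L$ and on $V_R$, and they have opposite signs. Among the fluxes in (\ref{K1})--(\ref{K3}), only $F(\Sp_L,\Sp_L,V_L)$ and $F(\Sp_R,\Sp_R,V_R)$ have $|n|\geq2$. So the model is $\kappa$--symmetric, with $x,\bar x\neq0$. Its two sectors interact through $[V_R,\Sp_L]=\Sp_R$, the bracket that carries the RR flux in the $AdS_3\times S^3$ supercoset.

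The levels have signs $(+,-,+,-)$. Take $\mathfrak c=\mathfrak{su}(2)_1\oplus\mathfrak{su}(2)_3$. A lift has no component in any $\mathfrak{sl}(2,\mathbb R)$. To be isotropic, each summand of $\mathfrak c$ must map onto at least one of $\mathfrak{su}(2)_2$ and $\mathfrak{su}(2)_4$. The two summands commute, so they cannot map onto the same one. A Lagrangian subalgebra therefore requires $\{k_1,k_3\}=\{-k_2,-k_4\}$, as for the bi-$\lambda$ models of \cite{HLS}. This fails, for example, for $y=(4,3,2,1)$, where $6k_i=(4,-9,6,-1)$.

\subsection{The obstruction is a reality condition}

By (\ref{flat}), the even part of $\g$ always has even dimension. \emph{Every complex Lie superalgebra with a nondegenerate even invariant metric and an even-dimensional even part has a Lagrangian subalgebra.} The proof is the usual Borel-type induction on the dimension.

Suppose some even $u$ has ${\rm ad}\,u$ not nilpotent. Decompose the algebra into its generalized eigenspaces and order the eigenvalues lexicographically. The metric pairs opposite eigenvalues, so the zero eigenspace is a smaller algebra satisfying the hypotheses. A Lagrangian subalgebra of it, together with the positive eigenspaces, gives the required subalgebra.

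Otherwise the algebra is nilpotent by Engel's theorem, since $({\rm ad}\,u)^2=\half{\rm ad}[u,u]$ for odd generators. The abelian case is immediate. In the remaining case there is a homogeneous central element $c\neq0$ in the derived algebra. It is null, because the derived algebra is orthogonal to the centre. The preimage in $c^\perp$ of a Lagrangian subalgebra of $c^\perp/\mathbb Cc$ is then the required subalgebra.

By the undoubling of Sec.\ IV, every background of (\ref{S}) therefore satisfies the section condition locally in some duality frame, once $g$ is allowed to be complex. The examples above are real forms in which no such frame is real.

\section{Conclusion and Outlook}

The action (\ref{S}) extends the superstring of \cite{Bandos} to curved doubled superspace and contains the GS string in every type II background. Its PST symmetries hold for any supervielbein. Its $\kappa$--symmetry holds exactly when the fluxes obey (\ref{K1})--(\ref{K3}), and these conditions do not imply the section condition. With the fields of the flat model, the PST$_1$ symmetry requires instead that the doubled directions form a Lie group with an invariant metric.

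Several questions remain. We have not treated zero modes, monodromies of $g$, or quantization, so we do not claim that the models of Sec.\ V\,B are consistent quantum string vacua. Our uniqueness result concerns the field content of \cite{Bandos}, and other sets of auxiliary fields might allow other relaxations of the section condition. It would also be interesting to find a ten-dimensional background with no real geometric frame in which the left and right sectors interact, as they do in our six-dimensional example.

\begin{thebibliography}{99}
\bibitem{DT} M.~J.~Duff, Nucl.\ Phys.\ B {\bf 335} (1990) 610; A.~A.~Tseytlin, Phys.\ Lett.\ B {\bf 242} (1990) 163.
\bibitem{DFT} W.~Siegel, hep-th/9305073; C.~Hull and B.~Zwiebach, arXiv:0904.4664.
\bibitem{PST} P.~Pasti, D.~Sorokin and M.~Tonin, hep-th/9506109; hep-th/9611100.
\bibitem{Bandos} I.~Bandos, Phys.\ Lett.\ B {\bf 751} (2015) 408, arXiv:1507.07779.
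\bibitem{Park} J.-H.~Park, arXiv:1609.04265.
\bibitem{SS} J.~Sakamoto and Y.~Sakatani, arXiv:1803.05903.
\bibitem{HKS} M.~Hatsuda, K.~Kamimura and W.~Siegel, arXiv:1403.3887; arXiv:1411.2206; arXiv:1507.03061.
\bibitem{Ced} M.~Cederwall, arXiv:1603.04684.
\bibitem{Butter} D.~Butter, arXiv:2209.07296.
\bibitem{BHPZ} D.~Butter, F.~Hassler, C.~N.~Pope and H.~Zhang, arXiv:2307.05665.
\bibitem{KS} C.~Klim\v c\'\i k and P.~\v Severa, hep-th/9512040; hep-th/9602162.
\bibitem{Sev} P.~\v Severa, arXiv:1502.04517; arXiv:1602.05126.
\bibitem{GM} M.~Gra\~na and D.~Marqu\'es, arXiv:1201.2924.
\bibitem{DP} G.~Dall'Agata and N.~Prezas, arXiv:0806.2003.
\bibitem{DST} S.~Driezen, A.~Sevrin and D.~C.~Thompson, arXiv:1609.03315; A.~S.~Arvanitakis, L.~T.~Cole, O.~Hulik, A.~Sevrin and D.~C.~Thompson, arXiv:2212.11412.
\bibitem{HullLP} C.~M.~Hull, hep-th/0605149; K.~Lee and J.-H.~Park, arXiv:1307.8377.
\bibitem{ST} J.~A.~Shapiro and C.~C.~Taylor, Phys.\ Lett.\ B {\bf 186} (1987) 69.
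\bibitem{WT} L.~Wulff and A.~A.~Tseytlin, arXiv:1605.04884.
\bibitem{Bandos14} I.~Bandos, arXiv:1406.5185.
\bibitem{PW} A.~M.~Polyakov and P.~B.~Wiegmann, Phys.\ Lett.\ B {\bf 141} (1984) 223.
\bibitem{DFMR} G.~Dibitetto, J.~J.~Fern\'andez-Melgarejo, D.~Marqu\'es and D.~Roest, arXiv:1203.6562.
\bibitem{MT} R.~R.~Metsaev and A.~A.~Tseytlin, hep-th/9805028.
\bibitem{BVW} N.~Berkovits, C.~Vafa and E.~Witten, hep-th/9902098.
\bibitem{DLMV} F.~Delduc, S.~Lacroix, M.~Magro and B.~Vicedo, arXiv:1903.00368.
\bibitem{HLS} B.~Hoare, N.~Levine and F.~K.~Seibold, arXiv:2212.08625.
\end{thebibliography}

\end{document}
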